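\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Lattice points in thin convex shells]{The variance of the number of lattice points in thin convex shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how thin the shell between two large dilates of a convex body must be for the number of lattice points in a random translate of it to have variance asymptotic to its mean. For positively curved bodies of class $C^\beta$ in $\R^d$, with $\beta>2$, and shells of radius $r$ and width $r^{-\alpha}$, the critical value of $\alpha$ is $\max\{\frac{d-1}{d\beta-d+1},\,d+1-2\beta\}$. In particular, every $\alpha>0$ is admissible for smooth bodies. This settles a question left open by Colzani, Gariboldi and Gigante, whose theorem requires $\alpha>\frac{d-1}{d+1}$.
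\end{abstract}

\maketitle

\section*{Introduction}

Let $d\geq2$ and let $A\subset\R^d$ be a bounded Borel set. Counting the points of a translated lattice that fall in $A$ defines a function on the torus $\R^d/\Z^d$,
$$F_A(x)=\sum_{v\in\Z^d}\chi_A(x+v).$$
Its mean value is $\vol(A)$, and Kendall \cite{Ke} observed that its variance is given by
\begin{equation}\label{e:Kendall}
\Var(A):=\int_{\R^d/\Z^d}|F_A(x)-\vol(A)|^2dx=\sum_{n\in\Z^d\setminus\{0\}}|\widehat{\chi_A}(n)|^2.
\end{equation}
By a \emph{$C^\beta$ body} we mean a compact convex set $\Omega\subset\R^d$, with the origin in its interior, whose boundary is of class $C^\beta$ and has positive Gaussian curvature everywhere. For a $C^\infty$ body, \eqref{e:Kendall} leads to the bound $\Var(r\Omega)\ll r^{d-1}$ of Kendall and Hlawka \cite{Ke,Hl}, which is far smaller than the volume. The picture changes for the shells
$$A_{r,t}=(r+\tfrac t2)\Omega\setminus(r-\tfrac t2)\Omega$$
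of large radius $r$ and small width $t$. Here the lattice points are expected to resemble a Poisson process, whose variance equals its mean. For planar $C^4$ bodies and shells of fixed area, Cheng, Lebowitz and Major \cite{CLM} proved that indeed
\begin{equation}\label{e:Poisson}
\Var(A_{r,t})\sim\vol(A_{r,t})\qquad(r\to\infty).
\end{equation}
Colzani, Gariboldi and Gigante \cite{CGG} then established \eqref{e:Poisson} for $C^\infty$ bodies in every dimension, with a power saving, provided that $t\leq r^{-\alpha}$ for some $\alpha>\frac{d-1}{d+1}$.

\begin{rem}
Some condition on the rate at which $t$ decays is needed. It follows from the work of Parnovski and Sidorova \cite{PS} on spherical shells that \eqref{e:Poisson} can fail if one only assumes that $t\to0$.
\end{rem}

Whether the condition $\alpha>\frac{d-1}{d+1}$ can be weakened was left open in \cite{CGG}, and is listed as unknown in the recent survey of Schlie \cite[Section 4.2]{Sc}. We answer this question by finding the critical exponent in every dimension and for every degree of smoothness $\beta>2$. Put
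$$\alpha_1(\beta)=\frac{d-1}{d\beta-d+1},\qquad \alpha_2(\beta)=d+1-2\beta,\qquad \alpha_*(\beta)=\max\{\alpha_1(\beta),\alpha_2(\beta)\}.$$

\begin{thm}\label{t:main}
Let $d\geq 2$, $\beta>2$ and $\alpha>\alpha_*(\beta)$. There is $\delta>0$ such that for any $C^\beta$ body $\Omega\subset\R^d$, and for all $r\geq2$ and $0<t\leq r^{-\alpha}$,
$$\Var(A_{r,t})=\vol(A_{r,t})\big(1+O(t^\delta)\big).$$
In particular, for a $C^\infty$ body such a formula holds for every $\alpha>0$.
\end{thm}

\begin{rem}
The exponent $\alpha_*(\beta)$ equals $\frac1{2\beta-1}$ when $d=2$ and $\frac2{3\beta-2}$ when $d=3$. The second term in the maximum matters only when $d\geq4$ and $\beta<\frac{d+1}2$. The exponent $\frac{d-1}{d+1}$ of \cite{CGG} is the value of $\alpha_1$ at $\beta=2$.
\end{rem}

\begin{rem}
Since $\alpha_*(\beta)<d-1$, shells of fixed volume are always covered. Thus the theorem of \cite{CLM} holds in all dimensions for bodies of class $C^{2+\eps}$. Our results concern the second moment only. They do not decide whether $F_{A_{r,t}}$ has a Poisson limit law for such shells.
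\end{rem}

Our second result shows that the range in Theorem \ref{t:main} is optimal, apart from the endpoint $\alpha=\alpha_*(\beta)$, which we do not treat.

\begin{thm}\label{t:sharp}
Let $d\geq2$, $\beta>2$ and $\alpha<\alpha_*(\beta)$. For any sequences $r_j\to\infty$ and $t_j\to0$ with $t_j\geq r_j^{-\alpha}$ there is a $C^\beta$ body for which
$$\limsup_{j\to\infty}\frac{\Var(A_{r_j,t_j})}{\vol(A_{r_j,t_j})}\geq\frac2{\zeta(d)}>1.$$
If $\alpha<\alpha_2(\beta)$, the body can be chosen so that the upper limit is infinite. If $\log t_j/\log r_j\to0$, the displayed inequality holds for some $C^\infty$ body.
\end{thm}

\begin{rem}
Together the two theorems give a complete answer in the smooth case. For a width $t=t(r)\to0$, the asymptotic \eqref{e:Poisson} holds for all $C^\infty$ bodies if and only if $t(r)=O(r^{-\alpha})$ for some $\alpha>0$.
\end{rem}

The two exponents have different origins. The exponent $\alpha_2$ comes from the classical asymptotic formula for $\widehat{\chi_\Omega}$, which may fail pointwise when $\beta<\frac{d+1}2$. We prove a substitute that holds in mean square over the lattice. It yields a second moment formula in which the variance is the volume plus an oscillating term (Proposition \ref{p:formula}). The exponent $\alpha_1$ marks the point where this term starts to cancel, as a consequence of the following estimate.

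\begin{thm}\label{t:sum}
Let $d\geq2$, $\beta>2$ and $\alpha>\alpha_1(\beta)$. There is $\delta>0$ such that if $w$ is the support function of a $C^\beta$ body, then for all $r\geq1$, all $N\geq r^\alpha$ and all convex sets $\cK\subseteq[-N,N]^d$,
$$\sum_{n\in\cK\cap\Z^d}e^{2\pi i\,rw(n)}\ll N^{d-\delta}.$$
\end{thm}

To prove this we split the sum into arithmetic progressions that point almost radially. The directions of the terms of such a progression barely change. Since $w$ is homogeneous, a Taylor expansion of fixed order then replaces the phase by an explicit rational function. We may differentiate this function as often as we like, however little smoothness $w$ has.

\begin{rem}
By Weyl's criterion, the numbers $rw(n)$ with $|n|\leq N$ equidistribute modulo one as $N\to\infty$, uniformly for $1\leq r\leq N^{1/\alpha}$. For every $0<\alpha<\alpha_1(\beta)$ this fails for some $C^\beta$ body, see Remark \ref{r:sharp}.
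\end{rem}

\begin{rem}
Several ingredients are classical. For smooth bodies, the reduction of the variance to an oscillating sum is also the route taken in \cite{CGG}. Dividing a boundary according to rational approximations of its normal goes back to Vorono\"{\i} and Sierpi\'nski, and is the first step in the method of Iwaniec--Mozzochi \cite{IM} and Huxley \cite{Hu}. Adjusting a convex boundary separately in each rational direction, as we do in Section \ref{s:align}, is in the spirit of Jarn\'{\i}k \cite{Ja}.
\end{rem}

\section{Preliminaries and notation}

\subsection{Notations}
We write $e(x)=e^{2\pi ix}$ and $\hat f(\xi)=\int f(x)e(-\xi\cdot x)dx$. The Euclidean and supremum norms are $|\cdot|$ and $|\cdot|_\infty$. For $x\in\R^d$ we write $x=(x',x_d)$ with $x'\in\R^{d-1}$, and we put $\theta(x)=x'/x_d$ when $x_d>0$.

Throughout, $\beta>2$ is real, $k=\lceil\beta\rceil-1$ and $\tau=\min\{1,\beta-2\}$. A function is of class $C^\beta$ if its derivatives of order $k$ exist and are H\"older continuous with exponent $\beta-k\in(0,1]$. Implied constants may depend on $d$, on the body, on fixed exponents and on fixed auxiliary functions.

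We fix a smooth function $\omega\geq0$, supported in $[-1,1]^{d-1}$, with $\sum_{\mu\in\Z^{d-1}}\omega(u-\mu)=1$. The functions $\omega_\mu(u)=\omega(u/\rho-\mu)$ form \emph{the partition of unity at scale $\rho$}.

\subsection{Support functions}
Let $\Omega$ be a $C^\beta$ body, with outer unit normal $\nu$ and surface measure $\sigma$. For $\xi\neq0$ let $x(\xi)$ be the boundary point with normal $\xi/|\xi|$, and let $K(\xi)$ be the Gaussian curvature there. The support function is $h(\xi)=\xi\cdot x(\xi)$, with $h(0)=0$. We recall some standard facts, see \cite[Section 2.5]{Sch}.

The Gauss map is a diffeomorphism of class $C^{\beta-1}$, and $\nabla h(\xi)=x(\xi)$. Hence, away from the origin, $h$ is of class $C^\beta$ and $K$ is locally H\"older continuous with exponent $\tau$. The Hessian of $h$ at $\xi$ is positive semidefinite with kernel $\R\xi$. Conversely, a positive $C^\beta$ function on $\R^d\setminus\{0\}$ that is homogeneous of degree one and has such a Hessian is the support function of a $C^\beta$ body. This applies in particular to $h(\xi)+h(-\xi)$. Finally,
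\begin{equation}\label{e:volume}
\int_{S^{d-1}}\frac{h}{K}=\int_{\partial\Omega}x\cdot\nu(x)\,d\sigma(x)=d\vol(\Omega).
\end{equation}

\subsection{Two standard estimates}
Let $G\in L^2(\R^{d-1})$ be supported in a cube of side $\ell$, and let $s>0$. Parseval's identity for the periodization of $G$, followed by Cauchy--Schwarz, gives
\begin{equation}\label{e:Bessel}
\sum_{n'\in\Z^{d-1}}|\hat G(sn')|^2=s^{1-d}\int_{[0,1/s]^{d-1}}\Big|\sum_{j\in\Z^{d-1}}G(u+j/s)\Big|^2du\leq(\ell+1/s)^{d-1}\|G\|_2^2.
\end{equation}

We also need van der Corput's derivative test \cite[Theorems 5.9, 5.11 and 5.13]{Ti}. Let $m\geq2$ and $J\geq1$ be integers, and let $g$ be a real smooth function with $|g^{(m)}|\asymp\Lambda>0$ on $[0,J]$. The test states that
$$\frac1J\sum_{j=1}^Je(g(j))\ll\Lambda^{1/(2^m-2)}+J^{-2^{2-m}}\Lambda^{-1/(2^m-2)}.$$
Since $2^{2-m}\geq2/(2^m-2)$, it implies that
\begin{equation}\label{e:vdC}
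\frac1J\sum_{j=1}^Je(g(j))\ll\Big(\Lambda+\frac1{J^2\Lambda}\Big)^{1/(2^m-2)}.
\end{equation}

\subsection{Nearly parallel lattice vectors}
The following count is used in the proofs of both Theorem \ref{t:sharp} and Theorem \ref{t:sum}.

\begin{Lem}\label{l:count}
Let $N,Q,\rho>0$. Consider the nonzero $n\in\Z^d$ with $|n'|_\infty\leq n_d\leq N$ for which there are $p\in\Z^{d-1}$ and an integer $1\leq q\leq Q$ with
$$0<|q\theta(n)-p|_\infty\leq\rho.$$
The number of such $n$ is $O(N^dQ\rho^{d-1})$.
\end{Lem}

\begin{proof}
Fix $q$ and $m=n_d$, and let $g=\gcd(q,m)$. The integers $qn_i-mp_i$, for $i<d$, are multiples of $g$ of absolute value at most $\rho m$. They are not all zero, so $g\leq\rho m$, and each of them takes at most $3\rho m/g$ values. Each value determines $n_i$ modulo $m/g$, and hence leaves at most $3g$ choices for $n_i\in[-m,m]$. There are thus at most $(9\rho m)^{d-1}$ choices for $n'$. Now sum over $q$ and $m$.
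\end{proof}

\section{Stationary phase in the mean}

Let $\Omega$ be a $C^\beta$ body. For $a\in C^{\beta-1}(\partial\Omega)$ and $\xi\neq0$ define
\begin{align*}
I_a(\xi)&=\int_{\partial\Omega}a(x)e(-\xi\cdot x)\,d\sigma(x),\\
M_a(\xi)&=|\xi|^{-\frac{d-1}2}\bigg(\frac{a(x(\xi))}{\sqrt{K(\xi)}}\,e\big(\tfrac{d-1}8-h(\xi)\big)+\frac{a(x(-\xi))}{\sqrt{K(-\xi)}}\,e\big(h(-\xi)-\tfrac{d-1}8\big)\bigg).
\end{align*}
For smooth data, $M_a$ is the leading term of $I_a$, by Hlawka \cite{Hl} and Herz \cite{He}. This section is devoted to the following version for finite smoothness.

\begin{Prop}\label{p:phase}
For any $\eps>0$ and all $s,N\geq1$,
$$\sum_{N\leq|n|<2N}|I_a(sn)-M_a(sn)|^2\ll s^{1-d}N(sN)^{-\tau/2}+s^{2-2\beta}(sN)^\eps.$$
\end{Prop}

Put $\lambda=sN$, which we may assume to be large, and let $\xi=sn$, so that $|\xi|\asymp\lambda$. Fix a small $\eta>0$. We call a quantity \emph{negligible} if it is $O(\lambda^{-C})$ for every $C$.

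\subsection{Smoothing the boundary}
Both $I_a$ and $M_a$ are linear in $a$. After a partition of unity and a permutation of the coordinates, we may therefore assume that
$$I_a(\xi)=\int_{\R^{d-1}}b(u)\,e(-\xi'\cdot u-\xi_df(u))\,du,\qquad b(u)=a(u,f(u))\sqrt{1+|\nabla f(u)|^2}.$$
Here $b\in C^{\beta-1}$ is supported in a closed ball $U$, and $f$ is of class $C^\beta$ with definite Hessian on the concentric ball $3U$. In particular,
\begin{equation}\label{e:bilip}
|\nabla f(u)-\nabla f(v)|\asymp|u-v|\qquad(u,v\in 3U).
\end{equation}

Fix $\varphi\in C_c^\infty(\R^{d-1})$ with integral one and with vanishing moments of orders $1,\dots,k$. For large $R$, let $f_R$ and $b_R$ be the convolutions of $f$ and $b$ with $R^{d-1}\varphi(R\,\cdot)$. Then $b_R$ is supported within $O(1/R)$ of $U$. On $2U$ we have, by Taylor's formula and by differentiating the kernel,
\begin{equation}\label{e:mollify}
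\begin{gathered}
|f-f_R|\ll R^{-\beta},\qquad|\nabla f-\nabla f_R|\ll R^{-1},\qquad|\partial^jf_R|\ll R^{|j|-2}\quad(|j|\geq2),\\
|b-b_R|\ll R^{1-\beta},\qquad|\partial^jb_R|\ll R^{|j|}.
\end{gathered}
\end{equation}
Set $g_R=b_R\,e(-\xi_df_R)$ and $g_\infty=b\,e(-\xi_df)$, so that $I_a(\xi)=\widehat{g_\infty}(\xi')$. These functions depend on $\xi_d$ but not on $\xi'$.

\begin{Lem}\label{l:parts}
Let $\lambda^{1/2}\leq R\leq\lambda$, and let $\psi$ be smooth with $|\partial^j\psi|\ll R^{|j|}$ for all $j$. If $|\xi'+\xi_d\nabla f|\gg R\lambda^\eta$ on the support of $\psi b_R$, then $\widehat{\psi g_R}(\xi')$ is negligible.
\end{Lem}

\begin{proof}
We have $|\xi_d|\,|\nabla f-\nabla f_R|\ll\lambda/R\leq R$, so the hypothesis holds with $f_R$ in place of $f$. Substitute $u=y/R$. By \eqref{e:mollify}, all derivatives of the amplitude are now $O(1)$. The phase has gradient $\gg\lambda^\eta$, and its higher derivatives are $O(\lambda R^{-2})=O(1)$. Each integration by parts therefore gains a factor $\lambda^{-\eta}$.
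\end{proof}

Let $R$ run over the numbers $2^j\lambda^{1/2}\leq\lambda$ with $j\geq0$. Put $D_R=g_{2R}-g_R$, except that $D_R=g_\infty-g_R$ for the largest $R$. Then
\begin{equation}\label{e:telescope}
I_a(\xi)=\widehat{g_{\sqrt\lambda}}(\xi')+\sum_R\widehat{D_R}(\xi'),\qquad|D_R|\ll R^{1-\beta}+\lambda R^{-\beta}\ll\lambda R^{-\beta}.
\end{equation}

\subsection{The main term}
\begin{Lem}\label{l:main}
We have $\widehat{g_{\sqrt\lambda}}(\xi')=M_a(\xi)+O\big(\lambda^{-\frac{d-1}2-\frac\tau2+(d+2)\eta}\big)$.
\end{Lem}

\begin{proof}
Let $R=\lambda^{1/2}$ and $\rho=\lambda^{\eta-1/2}$. Suppose first that $|\xi'+\xi_d\nabla f|>\lambda\rho$ throughout the $\rho$-neighborhood of $U$. Then the left side is negligible by Lemma \ref{l:parts}. Also $M_a(\xi)=0$, since no normal on the support of $a$ is parallel to $\xi$.

Otherwise $|\xi_d|\asymp\lambda$, and the inverse function theorem gives a point $u_0$ within $O(\rho)$ of $U$ with $\xi'+\xi_d\nabla f(u_0)=0$. By \eqref{e:bilip} we have $|\xi'+\xi_d\nabla f(u)|\gg\lambda|u-u_0|$. Fix $\psi\in C_c^\infty(\R^{d-1})$ equal to one near the origin. By Lemma \ref{l:parts}, inserting $\psi((u-u_0)/\rho)$ in the integral causes a negligible error.

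On the support of this cutoff we have $b_R=b(u_0)+O(\rho)$, and $f_R$ differs by $O(\rho^{2+\tau})$ from the quadratic Taylor polynomial of $f$ at $u_0$. Making these two replacements costs
$$O\big(\rho^{d-1}(\rho+\lambda\rho^{2+\tau})\big)=O\big(\lambda^{-\frac{d-1}2-\frac\tau2+(d+2)\eta}\big).$$
With $x_0=(u_0,f(u_0))$ and $H$ the Hessian of $f$ at $u_0$, what remains is
$$b(u_0)\,e(-\xi\cdot x_0)\int\psi(u/\rho)\,e\big(-\tfrac12\xi_d\,u\cdot Hu\big)du.$$
Since $\lambda\rho^2=\lambda^{2\eta}$ and $\psi$ is constant near the origin, this integral differs negligibly from the complete Fresnel integral $|\xi_d|^{-(d-1)/2}|\det H|^{-1/2}e(\pm\frac{d-1}8)$. The sign is the one for which $x_0=x(\pm\xi)$. At $u_0$ we have $|\xi|=|\xi_d|(1+|\nabla f|^2)^{1/2}$, and the curvature is $|\det H|(1+|\nabla f|^2)^{-(d+1)/2}$. We thus obtain the term of $M_a(\xi)$ belonging to $x_0$. The other term vanishes, because $u_0$ is the only critical point in $3U$.
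\end{proof}

\subsection{The remainder}
Put $E_0=s^{1-d}N\lambda^{2-\beta}$, and for each $R$ let
$$E_R=\sum_{N\leq|n|<2N}|\widehat{D_R}(sn')|^2,$$
where in each term $D_R$ is formed with $\xi_d=sn_d$.

\begin{Lem}\label{l:remainder}
For every $R$ in \eqref{e:telescope} we have $E_R\ll\lambda^{2d\eta}(E_0+s^{2-2\beta})$.
\end{Lem}

\begin{proof}
Let $\rho=\min\{1,R\lambda^{\eta-1}\}$, so that $\rho^{-1}\leq R$, and let $\{\omega_\mu\}$ be the partition of unity at scale $\rho$. We claim that, for each $\xi$, all but $O(1)$ of the numbers $\widehat{\omega_\mu D_R}(\xi')$ are negligible.

If $\rho$ exceeds a small constant, as it does for the largest $R$, only $O(1)$ of the functions $\omega_\mu D_R$ are nonzero. Otherwise, by Lemma \ref{l:parts}, the term of index $\mu$ is negligible unless the support of $\omega_\mu$ meets the set
$$\{u\in2U:\ |\xi'+\xi_d\nabla f(u)|\leq\lambda\rho\}.$$
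If this set is nonempty then $|\xi_d|\gg\lambda$, so it has diameter $O(\rho)$ by \eqref{e:bilip}. This proves the claim.

We use the claim in two ways. Together with \eqref{e:telescope} it gives $|\widehat{D_R}(\xi')|\ll\lambda R^{-\beta}\rho^{d-1}$, and hence
\begin{equation}\label{e:first}
E_R\ll\lambda^{2d\eta}X_1(R),\qquad X_1(R)=N^d\lambda^{4-2d}R^{2d-2-2\beta}.
\end{equation}
It also gives $|\widehat{D_R}(\xi')|^2\ll\sum_\mu|\widehat{\omega_\mu D_R}(\xi')|^2$, up to a negligible error. For each of the $O(N)$ values of $n_d$ we sum this over $n'$, applying \eqref{e:Bessel} to each $\omega_\mu D_R$. The result is $E_R\ll N(\rho+1/s)^{d-1}\lambda^2R^{-2\beta}$. As $R\geq\lambda^{1/2}$, it follows that
\begin{equation}\label{e:second}
E_R\ll\lambda^{d\eta}X_2(R)+E_0,\qquad X_2(R)=N\lambda^{3-d}R^{d-1-2\beta}.
\end{equation}
The functions $X_1$ and $X_2$ are monotone, and
\begin{gather*}
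X_1(\lambda^{1/2})=E_0,\qquad X_1(\lambda)=\lambda^{d-1-\beta}E_0,\\
X_1(s)=X_2(s)=N^{4-d}s^{2-2\beta},\qquad X_2(\lambda)=N^{3-2\beta}s^{2-2\beta}.
\end{gather*}
If $d\leq3$, the lemma follows from \eqref{e:first} for all $R$. If $d\geq4$, it follows from \eqref{e:first} when $R\leq s$ and from \eqref{e:second} when $R\geq s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:phase}]
There are $O(\log\lambda)$ values of $R$ in \eqref{e:telescope}. Note that $N^d\lambda^{1-d}=s^{1-d}N$ and $\beta-2\geq\tau$. By Lemmas \ref{l:main} and \ref{l:remainder}, the sum in question is therefore
$$\ll\lambda^{4d\eta}\big(s^{1-d}N\lambda^{-\tau}+s^{2-2\beta}\big).$$
Take $\eta$ with $4d\eta\leq\min\{\eps,\tau/2\}$.
\end{proof}

\section{The second moment formula}

For a $C^\beta$ body $\Omega$ and $\xi\neq0$ let
$$w(\xi)=h(\xi)+h(-\xi),\qquad\Phi(\xi)=\frac{\sin(\pi h(\xi))}{\pi|\xi|^{(d+1)/2}\sqrt{K(\xi)}},$$
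and define the oscillating term
\begin{equation}\label{e:S}
S(r,t)=\frac{2t^d}{d\vol(\Omega)}\sum_{n\neq0}\Phi(tn)\Phi(-tn)\cos\Big(2\pi\big(rw(n)-\tfrac{d-1}4\big)\Big).
\end{equation}

\begin{Prop}\label{p:formula}
There is $\delta=\delta(d,\beta)>0$ with the following property. Let $0<\eps<1$, $r\geq2$ and $0<t\leq1$, and suppose that $\cE:=t^{1-\eps}r^{\alpha_2(\beta)+\eps}\leq1$. Then
$$\frac{\Var(A_{r,t})}{\vol(A_{r,t})}=1+S(r,t)+O\big(t^\delta+\cE^{1/2}\big).$$
\end{Prop}

\subsection{The weight}
Using polar coordinates, the identity $\int_0^\infty y^{-2}\sin^2(cy)dy=\pi c/2$ for $c>0$, and \eqref{e:volume}, we find that
\begin{equation}\label{e:mass}
2\int_{\R^d}\Phi(\xi)^2d\xi=d\vol(\Omega).
\end{equation}
The next lemma reduces sums weighted by $\Phi$ to sums over cubes.

\begin{Lem}\label{l:step}
Let $F(\xi)$ be either $\Phi(\xi)^2$ or $\Phi(\xi)\Phi(-\xi)$. Let $Y\geq2$ and $0<t\leq1$.
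\begin{enumerate}
\item The region outside $\{1/Y\leq|\xi|\leq Y\}$ contributes $O(1/Y)$ to both $\int|F|$ and $t^d\sum_{n\neq0}|F(tn)|$.
\item There is $C=C(d,\beta)$ and a linear combination $F_Y$ of $O(Y^C)$ indicator functions of cubes in $[-2Y,2Y]^d\setminus\{0\}$, with sides at most one and coefficients $O(Y^C)$, such that
$$\int|F-F_Y|+t^d\sum_{n\neq0}|F(tn)-F_Y(tn)|\ll1/Y.$$
The function $F_Y$ does not depend on $t$.
\end{enumerate}
\end{Lem}

\begin{proof}
The first part follows from the bound $|F(\xi)|\ll\min\{|\xi|^{1-d},|\xi|^{-1-d}\}$. For the second, note that on $\{1/(2Y)\leq|\xi|\leq2Y\}$ the H\"older norm of $F$ with exponent $\tau$ is bounded by a power of $Y$. Take a grid of half-open cubes of side $Y^{-C'}$. On each cube meeting $\{1/Y\leq|\xi|\leq Y\}$ let $F_Y$ be the value of $F$ at the center, and let $F_Y=0$ elsewhere. If $C'$ is large, then $|F-F_Y|\ll Y^{-d-1}$ on these cubes. They have total volume $O(Y^d)$ and contain $O((Y/t)^d)$ points of $t\Z^d$, and the first part covers the rest.
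\end{proof}

Each of these cubes contains $t^{-d}(v+O(t))$ points of $t\Z^d$, where $v$ is its volume. Taking $Y$ to be twice a small power of $1/t$ and using \eqref{e:mass}, we get, for some $\delta>0$,
\begin{equation}\label{e:diagonal}
\frac{2t^d}{d\vol(\Omega)}\sum_{n\neq0}\Phi(tn)^2=1+O(t^\delta).
\end{equation}
In particular, $S(r,t)=O(1)$ by Cauchy--Schwarz.

\subsection{Fourier coefficients of the shell}
Write $A=A_{r,t}$, and for $n\neq0$ let
$$\cM(n)=r^{\frac{d-1}2}t^{\frac{d+1}2}\Big(\Phi(tn)\,e\big(\tfrac{d-1}8-rh(n)\big)+\Phi(-tn)\,e\big(rh(-n)-\tfrac{d-1}8\big)\Big).$$

\begin{Lem}\label{l:shell}
With $r,t,\cE$ as in Proposition \ref{p:formula},
$$\sum_{n\neq0}|\widehat{\chi_A}(n)-\cM(n)|^2\ll r^{d-1}t\,\big(t^{\tau/2}+\cE\big).$$
\end{Lem}

\begin{proof}
Integrating over the surfaces $s\,\partial\Omega$, and applying the divergence theorem, we get the two expressions
\begin{equation}\label{e:two}
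\widehat{\chi_A}(n)=\int_{r-t/2}^{r+t/2}s^{d-1}I_{x\cdot\nu}(sn)\,ds=\bigg[\frac{s^{d-1}}{-2\pi i|n|^2}\sum_{l=1}^dn_lI_{\nu_l}(sn)\bigg]_{s=r-t/2}^{s=r+t/2}.
\end{equation}
The amplitudes $x\cdot\nu$ and $\nu_l$ are of class $C^{\beta-1}$. At $x(\pm n)$ they take the values $h(\pm n)/|n|$ and $\pm n_l/|n|$, respectively.

In either expression, replace each $I_a$ by $M_a$, and then replace the resulting factor $s^{(d-1)/2}$ by $r^{(d-1)/2}$. In both cases the outcome is exactly $\cM(n)$, because for real $y$
$$\int_{r-t/2}^{r+t/2}y\,e(\mp sy)\,ds=\Big[\frac{e(\mp sy)}{\mp2\pi i}\Big]_{s=r-t/2}^{s=r+t/2}=\frac{\sin(\pi ty)}\pi\,e(\mp ry).$$

Let $N\geq1$ be a power of two. On the range $N\leq|n|<2N$ we use the first expression in \eqref{e:two} if $N\leq1/t$, and the second otherwise. The cost of the first replacement is bounded by Proposition \ref{p:phase} and Minkowski's inequality. The second replacement changes each coefficient by $O(t\min\{t,1/N\}(r/N)^{(d-1)/2})$. Hence
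$$\sum_{N\leq|n|<2N}|\widehat{\chi_A}(n)-\cM(n)|^2\ll\min\{t,1/N\}^2\,r^{d-1}\Big(N^{1-\tau/2}+r^{d+1-2\beta}(rN)^\eps+t^2N\Big).$$
Summing over $N$ proves the lemma.
\end{proof}

\subsection{Proof of the second moment formula}
We have
$$\vol(A)=d\vol(\Omega)r^{d-1}t\,(1+O(t)).$$
Expanding the square and using \eqref{e:diagonal} gives
$$\sum_{n\neq0}|\cM(n)|^2=d\vol(\Omega)r^{d-1}t\,\big(1+S(r,t)+O(t^\delta)\big).$$
By \eqref{e:Kendall}, Lemma \ref{l:shell} and Cauchy--Schwarz, this differs from $\Var(A)$ by
$$O\big(r^{d-1}t\,(t^{\tau/4}+\cE^{1/2})\big).$$
Proposition \ref{p:formula} follows. \qed

\section{Cancellation in the oscillating term}

We now prove Theorem \ref{t:sum} and deduce Theorem \ref{t:main}. Until the last subsection, $w$ is the support function of an arbitrary $C^\beta$ body.

\subsection{Choice of parameters}
Fix $c_0>0$ with $\alpha(1-c_0)>\alpha_1(\beta)$. The points with $|n|_\infty\leq2N^{1-c_0}$ may be estimated trivially. The rest of $\cK$ splits into $O(\log N)$ convex pieces, according to the position, sign and dyadic size of the first largest coordinate. After a signed permutation of the coordinates, and after renaming $N$ and $\alpha$, it is enough to treat the case where $N$ is large and
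$$\cK\subseteq\{x\in\R^d:\ |x'|_\infty\leq x_d,\ N<x_d\leq2N\}.$$
For $x_d>0$ we have $w(x)=x_dW(\theta(x))$, where $W(\theta)=w(\theta,1)$ is of class $C^\beta$ and has positive definite Hessian.

Fix $\gamma\in(2,\beta)$ with $\alpha>\alpha_1(\gamma)$, and put
$$\lambda=rN,\qquad\Theta=\lambda^{-1/\gamma},\qquad Q=\Theta^{-(d-1)/d},\qquad L=N/Q,\qquad T=\lambda\Theta^2.$$
Note that $Q\Theta=Q^{-1/(d-1)}$. We have $N\leq\lambda\leq N^{1+1/\alpha}$ and $1+1/\alpha<d\gamma/(d-1)$. So there is $c>0$, depending only on $d,\alpha,\beta,\gamma$, such that
\begin{equation}\label{e:sizes}
L\geq N^c,\qquad T\geq N^c,\qquad\Theta\leq N^{-c},\qquad\lambda\Theta^\beta\leq N^{-c}.
\end{equation}
Let $m$ be the least integer $m\geq2$ with $TL^{-m}\leq N^{-c/2}$. Then $m\leq m_0$ for a constant $m_0$, and
\begin{equation}\label{e:m}
TL^{-m}\leq N^{-c/2},\qquad TL^{2-m}\geq N^{c/2}.
\end{equation}
The second inequality follows from $T\geq N^c$ if $m=2$. If $m>2$ it follows from the minimality of $m$ and from $L\geq N^c$. Finally, let
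$$Z=N^\eta\quad\text{with}\quad\eta=\frac{c}{4(m_0+\beta+10)},\qquad J=\lfloor L/Z^4\rfloor,\qquad\Delta=\Theta/Z^2.$$

\subsection{Almost radial progressions}
Call $n\in\cK\cap\Z^d$ \emph{good} if there is $(p,q)\in\Z^{d-1}\times\Z$ with
\begin{equation}\label{e:good}
Q/Z\leq q\leq Q,\qquad Q\Theta/Z\leq|q\theta(n)-p|_\infty\leq Q\Theta.
\end{equation}

\begin{Lem}\label{l:good}
All but $O(N^d/Z)$ of the points of $\cK\cap\Z^d$ are good.
\end{Lem}

\begin{proof}
By Dirichlet's theorem, every $n$ has a pair $(p,q)$ with $1\leq q\leq Q$ and $|q\theta(n)-p|_\infty\leq Q\Theta$. If $q\theta(n)=p$, then $n$ is a multiple of a primitive vector with last coordinate at most $Q$. The number of such $n$ is
$$\ll\sum_{q\leq Q}q^{d-1}\frac Nq\ll NQ^{d-1}\leq N^d/L.$$
Any other point that is not good is counted by Lemma \ref{l:count}, with parameters either $(2N,Q/Z,Q\Theta)$ or $(2N,Q,Q\Theta/Z)$. Since $Q(Q\Theta)^{d-1}=1$, there are $O(N^d/Z)$ of these.
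\end{proof}

\begin{Lem}\label{l:progression}
There is $c_1>0$ with the following property. Let $n\in\cK\cap\Z^d$, and let $v=(p,q)\in\Z^d$ satisfy
\begin{equation}\label{e:near}
Q/Z\leq q\leq Q,\qquad\frac\Theta{2Z}\leq|\theta(n)-p/q|_\infty\leq2\Theta Z.
\end{equation}
Then $\frac1J\sum_{j=1}^Je(rw(n+jv))\ll N^{-c_1}$.
\end{Lem}

\begin{proof}
Put $z=n'-n_dp/q$ and $\vartheta=|z|/N$, so that $\Theta/Z\ll\vartheta\ll\Theta Z$. For real $y\in[0,J]$ let $X=n_d+yq$. Then $X\asymp N$, and by homogeneity
$$w(n+yv)=X\,W\Big(\frac pq+\frac zX\Big).$$
Write $W(p/q+u)=\sum_{i=0}^kP_i(u)+O(|u|^\beta)$, where $P_i$ is a homogeneous polynomial of degree $i$ with bounded coefficients, and $P_2(u)\asymp|u|^2$. Then
$$rw(n+yv)=g(y)+O(\lambda\vartheta^\beta),\qquad g(y)=r\sum_{i=0}^kP_i(z)(n_d+yq)^{1-i}.$$
By \eqref{e:sizes} the error is $O(N^{-c}Z^\beta)=O(N^{-c/2})$, so it is enough to bound the average of $e(g(j))$.

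We differentiate $g$ exactly $m$ times. The terms with $i=0$ and $i=1$ disappear, and the term with $i=2$ gives $(-1)^mm!\,rP_2(z)q^mX^{-1-m}$. Each remaining term is smaller than this by a factor $O(\vartheta)$, and $\vartheta\to0$ as $N\to\infty$. Hence $|g^{(m)}|\asymp\Lambda$ on $[0,J]$, where
$$\Lambda=\lambda\vartheta^2(q/N)^m,\qquad TL^{-m}Z^{-m-2}\ll\Lambda\ll TL^{-m}Z^2.$$
By \eqref{e:m} and the choice of $\eta$,
$$\Lambda\ll N^{-c/4},\qquad J^2\Lambda\gg N^{c/2}Z^{-m-10}\geq N^{c/4}.$$
The lemma now follows from \eqref{e:vdC}.
\end{proof}

\subsection{Proof of Theorem \ref{t:sum}}
Let $\{\omega_\mu\}$ be the partition of unity at scale $\Delta$. Put $a_\mu(n)=\omega_\mu(\theta(n))$ for $n\in\cK$, and $a_\mu(n)=0$ otherwise. The sum to be estimated is $\sum_\mu S_\mu$, where
$$S_\mu=\sum_{n\in\Z^d}a_\mu(n)e(rw(n)).$$
Call $\mu$ good if $a_\mu(n_0)\neq0$ for some good point $n_0$. By Lemma \ref{l:good}, the other indices contribute $O(N^d/Z)$ in total.

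For each good $\mu$, fix such a point $n_0$ and a vector $v_\mu=(p,q)$ that satisfies \eqref{e:good} for $n_0$. If $a_\mu(n)\neq0$ then $|\theta(n)-\theta(n_0)|_\infty\leq2\Delta$, so the pair $n,v_\mu$ satisfies \eqref{e:near}. Shifting $n$ by $jv_\mu$ and averaging over $j$ gives
\begin{equation}\label{e:shift}
|S_\mu|\leq\sum_na_\mu(n)\bigg|\frac1J\sum_{j=1}^Je(rw(n+jv_\mu))\bigg|+\frac1J\sum_{j=1}^J\sum_n|a_\mu(n+jv_\mu)-a_\mu(n)|.
\end{equation}
By Lemma \ref{l:progression}, the first term sums over the good $\mu$ to $O(N^{d-c_1})$.

For the second term, fix $j\leq J$ and note that $|jv_\mu|\ll JQ\leq N/Z^4$. Suppose that $a_\mu$ is nonzero at $n$ or at $n+jv_\mu$. Then both points have norm $O(N)$ and last coordinate $\asymp N$. From \eqref{e:near} and the identity
$$\theta(n+jv_\mu)-\frac pq=\frac{n_d}{n_d+jq}\Big(\theta(n)-\frac pq\Big)$$
we get $|\theta(n+jv_\mu)-\theta(n)|\ll\Theta Z\cdot Z^{-4}=\Delta/Z$. In particular, $\theta(n)$ lies within $O(\Delta)$ of $\Delta\mu$, so only $O(1)$ indices $\mu$ contribute for a given $n$. Each of them contributes $O(1/Z)$, unless $n$ lies within $O(N/Z^4)$ of the boundary of $\cK$. Since $\cK$ is convex, there are $O(N^d/Z^4)$ lattice points of the latter kind. The second term of \eqref{e:shift} therefore sums to $O(N^d/Z)$, which completes the proof. \qed

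\subsection{Proof of Theorem \ref{t:main}}
Let $\alpha>\alpha_*(\beta)$ and $t\leq r^{-\alpha}$. Then $r\leq t^{-1/\alpha}$, and $\alpha>\max\{0,\alpha_2(\beta)\}$. For small $\eps$, the quantity $\cE$ in Proposition \ref{p:formula} is thus at most a positive power of $t$. It remains to bound $S(r,t)$.

Apply Lemma \ref{l:step} to $F(\xi)=\Phi(\xi)\Phi(-\xi)$. After dilation by $1/t$, each cube in that lemma is a convex subset of $[-N,N]^d$ with $N=2Y/t\geq r^\alpha$. Since $\alpha>\alpha_1(\beta)$, Theorem \ref{t:sum} applies to it with $w(\xi)=h(\xi)+h(-\xi)$. With $\delta$ as in that theorem, we obtain
$$S(r,t)\ll1/Y+Y^{2C}t^d(Y/t)^{d-\delta}\ll1/Y+Y^{2C+d}t^\delta.$$
Taking $Y$ to be twice a small power of $1/t$ finishes the proof. \qed

\section{Bodies with large variance}

In this section we prove Theorem \ref{t:sharp}, using one construction for each of the two exponents. Throughout, $r_j\to\infty$ and $t_j\to0$ are given sequences.

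\subsection{Aligning the phases}\label{s:align}
\begin{Prop}\label{p:align}
Suppose that $r_jt_j^{1/\alpha_1(\beta)}\to\infty$. Then there is a symmetric $C^\beta$ body with
$$\limsup_{j\to\infty}S(r_j,t_j)\geq\frac2{\zeta(d)}-1.$$
If the hypothesis holds for every $\beta>2$, the body can be taken of class $C^\infty$.
\end{Prop}

\begin{proof}
We construct the support function on the unit sphere as $h=1+\sum_{i\geq2}u_i$, with each $u_i$ smooth and even. Along with $u_i$ we choose an index $j_i>j_{i-1}$. Suppose that the terms before $u_i$ have been chosen. Let $h_{i-1}$ be the corresponding partial sum, extended to $\R^d$ by homogeneity. Let $(r,t)=(r_j,t_j)$, with $j$ large and still to be fixed.

Let $\cP_i$ be the set of primitive vectors $n$ with $1/i\leq|tn|\leq i$, and put $\Theta=c_it^{d/(d-1)}$. Let $\cG_i$ consist of those $n\in\cP_i$ whose direction $n/|n|$ is at distance more than $\Theta$ from the direction of every other vector in $\cP_i$. This is a symmetric set.

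To count its complement, take $n\in\cP_i\setminus\cG_i$, and assume by symmetry that $|n'|_\infty\leq n_d$. A nearby direction belongs to a vector $(p,q)$ with $1\leq q\leq i/t$ and $0<|q\theta(n)-p|_\infty\ll\Theta i/t$. By Lemma \ref{l:count},
$$\#(\cP_i\setminus\cG_i)\ll(i/t)^{2d}\Theta^{d-1}=i^{2d}c_i^{d-1}t^{-d}.$$
We fix $c_i>0$, depending only on $i$ and $d$, so that
\begin{equation}\label{e:isolated}
\#(\cP_i\setminus\cG_i)\leq(it)^{-d}.
\end{equation}

For $n\in\cG_i$ choose $y_n=y_{-n}\in[0,\frac1{2r|n|}]$ with
$$2r\big(h_{i-1}(n)+y_n|n|\big)\equiv\tfrac{d-1}4\pmod1.$$
Fix an even function $\psi\in C_c^\infty(\R^d)$ with $\psi(0)=1$, supported in the ball of radius $1/3$, and set
$$u_i(x)=\sum_{n\in\cG_i}y_n\,\psi\Big(\frac{x-n/|n|}\Theta\Big).$$
The terms have disjoint supports, so $u_i(n/|n|)=y_n$ for $n\in\cG_i$, and
$$\|u_i\|_{C^\beta}\ll\Theta^{-\beta}\max_ny_n\ll_ir^{-1}t^{1-\frac{d\beta}{d-1}}=\big(rt^{1/\alpha_1(\beta)}\big)^{-1}.$$
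This tends to zero as $j\to\infty$. We fix $j=j_i$ so large that
$$\|u_i\|_{C^\beta}\leq\eps_02^{-i}\qquad\text{and}\qquad2r_{j_l}(l/t_{j_l})\|u_i\|_\infty\leq2^{-i}\quad\text{for }2\leq l<i,$$
where $\eps_0$ is a small constant. If the hypothesis holds for every $\beta$, we also require that $\|u_i\|_{C^{i+1}}\leq2^{-i}$.

The sum $h$ is close to $1$ in $C^2$, so it is the support function of a symmetric body of the required smoothness. For this body $w=2h$. With $(r,t)=(r_{j_i},t_{j_i})$ we have
\begin{equation}\label{e:aligned}
rw(n)\equiv\tfrac{d-1}4+O(2^{-i})\pmod1\qquad(n\in\cG_i).
\end{equation}

Since $\Phi$ is now even, the cosines in \eqref{e:S} carry the nonnegative weights $\frac{2t^d}{d\vol(\Omega)}\Phi(tn)^2$. By \eqref{e:diagonal}, their total tends to $1$ as $i\to\infty$. Primitive vectors have density $1/\zeta(d)$ in the dilates of any cube, so by Lemma \ref{l:step} their total weight tends to $1/\zeta(d)$. Those outside $\cP_i$ have weight $O(1/i)$ by the first part of that lemma. Those in $\cP_i\setminus\cG_i$ also have weight $O(1/i)$, by \eqref{e:isolated} and the bound $\Phi(tn)^2\ll i^{d-1}$. The weight of $\cG_i$ thus tends to $1/\zeta(d)$.

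On $\cG_i$ the cosine tends to $1$ by \eqref{e:aligned}, and elsewhere it is at least $-1$. Hence $S(r_{j_i},t_{j_i})\geq2/\zeta(d)-1-o(1)$.
\end{proof}

\begin{rem}\label{r:sharp}
By \eqref{e:isolated} and \eqref{e:aligned}, a proportion $1/\zeta(d)-o(1)$ of the numbers $rw(n)$ with $|n|\leq1/t$ accumulate at a single point modulo one. So the exponent $\alpha_1(\beta)$ in Theorem \ref{t:sum} cannot be lowered.
\end{rem}

\subsection{A single large Fourier coefficient}
\begin{Prop}\label{p:ripple}
Suppose that $t_jr_j^{\alpha_2(\gamma)}\to\infty$ for some $\gamma>\beta$. Then there is a $C^\beta$ body for which $\Var(A_{r_j,t_j})/\vol(A_{r_j,t_j})$ is unbounded.
\end{Prop}

\begin{proof}
Fix a nonzero smooth function $\psi\geq0$ with compact support in $\{u\in\R^{d-1}:|u|<\frac12,\ u_1>0\}$. Consider the sets
$$\Omega_g=\Big\{(u,y):\ |u|\leq1,\ -\sqrt{1-|u|^2}\leq y\leq\sqrt{1-|u|^2}+g(u)\Big\},$$
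where $g$ vanishes outside the support of $\psi$. If $\|g\|_{C^\beta}$ is small, $\Omega_g$ is a $C^\beta$ body. With $e_1$ the first basis vector, integration in $y$ gives the exact formula
\begin{equation}\label{e:linear}
\widehat{\chi_{s\Omega_g}}(e_1)=\widehat{\chi_{s\Omega_0}}(e_1)+s^d\,\hat g(se_1).
\end{equation}

Let $\Psi(y)=\hat\psi(ye_1)$. This is a Schwartz function with $\Psi'(0)=-2\pi i\int u_1\psi(u)du\neq0$. For $(r,t)=(r_j,t_j)$, add to $g$ the function $\pm r^{-\gamma}\psi(u)\cos(2\pi ru_1)$, whose $C^\beta$ norm is $O(r^{\beta-\gamma})$. This adds
$$\pm\tfrac12r^{-\gamma}s^d\big(\Psi(s-r)+\Psi(s+r)\big)$$
to \eqref{e:linear}. For $|s-r|\leq t/2$, the derivative of this expression in $s$ is
$$\pm\tfrac12r^{d-\gamma}\big(\Psi'(0)+O(t+1/r)\big).$$
So $\widehat{\chi_{A_{r,t}}}(e_1)$ changes by $\pm\frac12tr^{d-\gamma}(\Psi'(0)+o(1))$ as $j\to\infty$. For large $j$, one of the two signs therefore gives
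\begin{equation}\label{e:large}
|\widehat{\chi_{A_{r,t}}}(e_1)|\geq\tfrac14|\Psi'(0)|\,tr^{d-\gamma}.
\end{equation}

Starting from $g=0$, we perform this step along a sparse sequence of indices $j$. We take the sequence so sparse that the $C^\beta$ norms of the added functions have a small sum, and that all later steps together change the coefficient in \eqref{e:large} by at most half of the right side. This is possible by \eqref{e:linear}. For the limiting body, \eqref{e:Kendall} gives along this sequence
\[
\frac{\Var(A_{r,t})}{\vol(A_{r,t})}\gg\frac{t^2r^{2d-2\gamma}}{tr^{d-1}}=tr^{\alpha_2(\gamma)}\to\infty.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}
After passing to a subsequence, we may assume that $t_j=r_j^{-\alpha_0+o(1)}$ with $0\leq\alpha_0\leq\alpha<\alpha_*(\beta)$.

If $\alpha_0<\alpha_2(\beta)$, then $\alpha_0<\alpha_2(\gamma)$ for some $\gamma>\beta$, and Proposition \ref{p:ripple} gives a body with infinite upper limit.

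Otherwise $\alpha_2(\beta)\leq\alpha_0<\alpha_1(\beta)$. Choose $\gamma>\beta$ with $\alpha_2(\gamma)<\alpha_0<\alpha_1(\gamma)$, and take the $C^\gamma$ body given by Proposition \ref{p:align}. Apply Proposition \ref{p:formula} to it, with $\gamma$ in place of $\beta$. For small $\eps$ we have $\cE\to0$, and hence
$$\limsup_{j\to\infty}\frac{\Var(A_{r_j,t_j})}{\vol(A_{r_j,t_j})}=1+\limsup_{j\to\infty}S(r_j,t_j)\geq\frac2{\zeta(d)}.$$

Finally, if $\alpha_0=0$, the hypothesis of Proposition \ref{p:align} holds for every degree of smoothness, and we obtain a $C^\infty$ body. The same conclusion then follows from Proposition \ref{p:formula}, applied with any $\gamma>\max\{2,\frac{d+1}2\}$. \qed

\end{document}
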